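\documentclass[a4paper,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newcommand{\cO}{\mathcal O}
\newcommand{\cA}{\mathcal A}
\newcommand{\cE}{\mathcal E}
\newcommand{\eps}{\varepsilon}
\newcommand{\up}[1]{^{\langle #1\rangle}}
\DeclareMathOperator{\PP}{P}
\DeclareMathOperator{\EE}{E}
\DeclareMathOperator{\Li}{Li}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}

\begin{document}

\title{Hilbert functions, lecture hall cones, limit shape}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
An $O$-sequence of length $n$ is the Hilbert function of a standard graded algebra of vector space dimension $n$. Let $L(n)$ be the number of these sequences. Stanley and Zanello placed $\log L(n)$ between constant multiples of $\sqrt n$ and $\sqrt n\log n$. We prove that $\log L(n)=\pi\sqrt n+\Theta(n^{1/4})$, and that almost all $O$-sequences follow, after scaling, an explicit curve with infinitely many corners. We also find the asymptotics of $L(n)/L(n-1)-1$, and count the Hilbert functions of $n$ points in projective space of any dimension $d\ge3$.
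\end{abstract}

\maketitle

\section{Introduction and main results}

An \emph{$O$-sequence} is the Hilbert function $h=(h_0,h_1,\dots)$ of a standard graded Artinian algebra over a field. These sequences have a numerical description. Given $i\ge1$, every integer $a\ge0$ has a unique expansion
\[
a=\binom{b_i}{i}+\binom{b_{i-1}}{i-1}+\dots+\binom{b_l}{l},\qquad b_i>\dots>b_l\ge l\ge1,
\]
empty if $a=0$. Put $a\up i=\sum_j\binom{b_j+1}{j+1}$, which increases with $a$. By Macaulay's theorem \cite{Mac}, a finitely supported sequence of nonnegative integers is an $O$-sequence if and only if $h_0=1$ and $h_{i+1}\le h_i\up i$ for all $i\ge1$. Equivalently, $h$ counts by degree a finite nonempty set of monomials in $h_1$ variables that is closed under taking divisors.

The \emph{length} of $h$ is $|h|=\sum_ih_i$. Let $\cO_d(n)$ be the set of $O$-sequences of length $n$ with $h_1\le d$, and let $L_d(n)$ be its cardinality. We allow $d=\infty$, and then omit the index. Over an infinite field, $L_d(n)$ is also the number of Hilbert functions of sets of $n$ points in $\mathbb P^d$, see \cite{GMR}.

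Our first result describes a typical member of $\cO_d(n)$. Define
\begin{equation}\label{eq:F}
F(t)=-\log\max_{k\in\mathbb Z_{\ge0}}\Big((k+1)e^{-kt}-(k+2)e^{-(k+1)t}\Big),\qquad t>0.
\end{equation}

\begin{theorem}\label{th:shape}
Let $3\le d\le\infty$ and $\beta=\pi/(2\sqrt n)$. For every $\eps>0$,
\[
\lim_{n\to\infty}\frac{\operatorname{card}\{h\in\cO_d(n)\mid \sup_{i\ge\eps\sqrt n}|\beta h_i-F(\beta i)|>\eps\}}{L_d(n)}=0.
\]
\end{theorem}

In two variables the picture is classical: $L_2(n)$ counts the partitions of $n$ into distinct parts, so $\log L_2(n)\sim\pi\sqrt{n/3}$. Beyond this case even the order of the logarithm was not known. Enkosky and Stone \cite{ES} bounded $L(n)$ by the Fibonacci numbers. Stanley and Zanello \cite{SZ} proved
\begin{equation}\label{eq:SZ}
c\sqrt n\le\log L(n)\le C\sqrt n\log n,
\end{equation}
with the lower bound coming from ordinary partitions, and asked for the true asymptotics. The recent paper of Cioffi, Guida and Pirozzi \cite{CGP} still works with \eqref{eq:SZ}. We determine the main term and the order of the next one.

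\begin{theorem}\label{th:size}
There are $c_1,c_2>0$ such that, for all large $n$ and all $4\le d\le\infty$,
\[
\pi\sqrt n+c_1n^{1/4}\le\log L_d(n)\le\pi\sqrt n+c_2n^{1/4}.
\]
In three variables,
\[
\log L_3(n)=\pi\sqrt n-(\sqrt\pi+o(1))\,n^{1/4}\sqrt{\log n}.
\]
\end{theorem}

In particular, no formula of Hardy--Ramanujan type $Cn^ae^{b\sqrt n}$ holds for $L(n)$. We do not obtain an asymptotic equivalent of $L(n)$ itself, and we leave open whether $n^{-1/4}(\log L(n)-\pi\sqrt n)$ converges.

L. G. Roberts asked in 1992 about the quotients $L(n)/L(n-1)$. Averaged forms of their convergence are deduced from \eqref{eq:SZ} in \cite{CGP}. They do converge, at the following rate.

\begin{theorem}\label{th:ratio}
For $3\le d\le\infty$ we have $\displaystyle\frac{L_d(n)}{L_d(n-1)}=1+\frac{\pi+o(1)}{2\sqrt n}$.
\end{theorem}

The method comes from the work of B\'ar\'any, Bureaux and Lund \cite{BBL} on integral zonotopes in a cone, and goes back to Sinai \cite{Sin} and Fristedt \cite{Fri}. One compares the uniform distribution with a Boltzmann distribution built from independent geometric variables. Monotonicity of the counting function shows that the comparison costs little, so Chernoff bounds carry over. Unlike zonotopes, $O$-sequences have no product structure. We bound their number from below by translating a simplicial cone, and from above by replacing a quadratic energy with a tangent plane. The main term $\pi\sqrt n$ is inherited from the anti-lecture hall theorem of Corteel and Savage \cite{CS}.

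Section~\ref{sec:cone} relates $O$-sequences to anti-lecture hall compositions, and Section~\ref{sec:curve} describes $F$. Section~\ref{sec:prob} contains the probabilistic models and the proofs of Theorems~\ref{th:shape} and~\ref{th:size} for $d\ge4$. Section~\ref{sec:small} proves Theorem~\ref{th:ratio} and finds the law of $h_1$. The count for $d=3$, needed for all three theorems in that case, is in Section~\ref{sec:three}.

\section{Anti-lecture hall compositions}\label{sec:cone}

We begin with two remarks. First, a $1$ can always be appended after the last nonzero entry of an $O$-sequence. So $L_d$ is nondecreasing, and $L_d(n-1)$ counts the members of $\cO_d(n)$ ending in $1$. Second, the termwise minimum of $h$ and the sequence $\binom{i+d-1}{d-1}$ is an $O$-sequence in at most $d$ variables. We call it the \emph{truncation} of $h$ to $d$ variables.

\begin{lemma}\label{l:mac}
Let $i\ge1$ and $a\ge0$.
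\begin{enumerate}
\item $a\up i\ge a+\lfloor a/(i+1)\rfloor$.
\item $a\up i\ge a+2a/(i+1)-(i+2)$.
\item If $h$ is an $O$-sequence and $h_i\le\binom{i+5}5$, then $h_{i+1}\le(1+\frac5{i+1})h_i$.
\item The numbers $k(i+1)-\binom k2+r$, with $0\le k\le i$ and $0\le r\le i-k$, list the integers in $[0,\binom{i+2}2)$ in the lexicographic order of $(k,r)$. If $a$ has the pair $(k,r)$ in degree $i$, then $a\up i$ has the same pair in degree $i+1$.
\end{enumerate}
\end{lemma}

\begin{proof}
We have $a\up i-a=\sum_j\binom{b_j}j\frac{b_j-j}{j+1}$. In the expansion of $a$, the terms with $b_j=j$ add up to at most $i$, and those with $b_j\le j+1$ to less than $\binom{i+2}2$. This gives (1) and (2).

For (3), truncate $h$ to six variables, which changes neither $h_i$ nor $h_{i+1}$, and realize the result by monomials. When $u$ and $zu$ are monomials of the set of degrees $i$ and $i+1$, with $z$ a variable, give this pair the exponent of $z$ in $zu$ as weight. The total weight equals $(i+1)h_{i+1}$ and is at most $(i+6)h_i$.

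In (4), the expansion consists of $k$ terms with $b_j=j+1$ followed by $r$ terms with $b_j=j$. Both assertions follow.
\end{proof}

An \emph{anti-lecture hall composition} is a finitely supported integer point of the cone
\[
\frac{g_0}1\ge\frac{g_1}2\ge\frac{g_2}3\ge\dots\ge0.
\]
Let $\cA$ be the set of these points. By Lemma~\ref{l:mac}(1), $(1,g_1,g_2,\dots)$ is an $O$-sequence for every $g\in\cA$. We use the following identities, due to Corteel and Savage \cite{CS} and to Chen, Sang and Shi \cite{CSS} respectively. For $0<q<1$ and $K\ge1$,
\begin{align}
Z&:=\sum_{g\in\cA}q^{|g|}=\prod_{j\ge1}\frac{1+q^j}{1-q^{j+1}},\label{eq:Z}\\
Z_K&:=\sum_{g\in\cA,\ g_0\le K}q^{|g|}=\prod_{j\ge1}(1+q^j)\prod_{\substack{j\ge1\\ j\not\equiv0,\pm1\ (\mathrm{mod}\ K+2)}}\frac1{1-q^j}.\label{eq:ZK}
\end{align}
Put $q=e^{-\beta}$. Comparing sums with integrals gives, as $\beta\to0$ and uniformly for $\beta(K+2)\le1$,
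\begin{equation}\label{eq:logZ}
\log Z=\frac{\pi^2}{4\beta}+O\Big(\log\frac1\beta\Big),\qquad
\log Z_K=\frac{\pi^2}{4\beta}-\frac{\pi^2}{2\beta(K+2)}+O\Big(\log\frac1\beta\Big).
\end{equation}

Both kinds of sequences can be encoded in the same way. A \emph{code starting at $I$} is a lexicographically nonincreasing sequence $(k_i,r_i)_{i\ge I}$ of pairs of nonnegative integers, eventually $(0,0)$, with $r_i\le i$. For $k\ge1$ put
\[
y_k=\operatorname{card}\{i\ge I\mid k_i\ge k\},\qquad x_k=I+y_k,\qquad m_k=y_k-y_{k+1},
\]
and let $x_0=m_0=\infty$. The \emph{$k$th stretch} is the range $x_{k+1}\le i<x_k$, where $k_i=k$. Given $m=(m_k)_{k\ge1}$, the only conditions on the $r_i$ are that on the $k$th stretch they are nonincreasing and at most $x_{k+1}$.

Write $(q)_a=\prod_{j=1}^a(1-q^j)$. Partitions in an $a\times b$ box have generating function $(q)_{a+b}/((q)_a(q)_b)$. The product over the stretches telescopes, so the codes with a given $m$ satisfy
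\begin{equation}\label{eq:tel}
\sum q^{\sum_ir_i}=\frac1{(q)_I\prod_{k\ge1}(q)_{m_k}}.
\end{equation}

The formula $g_i=k_i(i+1)+r_i$ identifies $\cA$ with the codes starting at $0$; this decomposition is also used in \cite{CS,CSS}. Hence
\begin{equation}\label{eq:W}
Z=\sum_mW(m),\qquad W(m)=\prod_{k\ge1}\frac{q^{y_k(y_k+1)/2}}{(q)_{m_k}},
\end{equation}
and $Z_K$ is the part of the sum where $m_k=0$ for $k>K$.

Now let $h$ be an $O$-sequence with $h_I<\binom{I+2}2$, where $I\ge1$. By Lemma~\ref{l:mac}(4), the formula $h_i=k_i(i+1)-\binom{k_i}2+r_i$ defines a code starting at $I$. The codes that arise are exactly those with $r_i\le i-k_i$ for all $i$, and
\begin{equation}\label{eq:energy}
\sum_{i\ge I}h_i=\sum_{k\ge1}\Big(\frac{y_k(y_k+1)}2+(I+1-k)y_k\Big)+\sum_{i\ge I}r_i.
\end{equation}

\section{The limiting curve}\label{sec:curve}

For $k\ge1$ define
\[
a_k=\log\Big(1+\frac2k\Big),\qquad w_k=\frac2{(k+1)(k+2)},
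\]
and let $a_0=\infty$. Then $1/k\le a_k\le2/k$, $\sum_kw_k=1$, and
\begin{equation}\label{eq:aw}
w_k=e^{-a_1-\dots-a_k},\qquad -\log(1-w_k)=a_k-a_{k+1}.
\end{equation}
These are the saddle point equations of the sum \eqref{eq:W}, with $\beta y_k=a_k$.

With $\rho=e^{-t}$, the $k$th expression in \eqref{eq:F} minus the preceding one equals $\rho^{k-1}(1-\rho)((k+2)\rho-k)$. This is positive exactly when $t<a_k$. Therefore
\begin{equation}\label{eq:arc}
F(t)=kt-\log\big(k+1-(k+2)e^{-t}\big)\qquad\text{for }a_{k+1}\le t\le a_k.
\end{equation}
So the graph of $F$ is a continuous chain of convex arcs. Along each arc the slope rises from $-2$ to $0$. The corners $(a_k,ka_k)$ accumulate at $(0,2)$, and $F(t)\to0$ as $t\to\infty$.

\medskip
{\bf Example.} The rightmost arc is $2e^{-t}+e^{-F}=1$, and it starts at $(\log3,\log3)$. Thus a typical $O$-sequence stays above the diagonal $h_i=i$ until $i\approx\frac{2\log3}\pi\sqrt n$. For $i=\eps\sqrt n$ with $\eps$ small, $h_i$ is close to $\frac4\pi\sqrt n$.

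\section{The probabilistic approach}\label{sec:prob}

From now on $n$ is large and
\[
\beta=\frac\pi{2\sqrt n},\qquad q=e^{-\beta},\qquad N=\beta^{-1/2},\qquad \xi_k=a_k/\beta.
\]
Thus $\beta n=\pi^2/(4\beta)=\pi\sqrt n/2$, and $N$ has order $n^{1/4}$. The letters $c,C$ denote positive constants independent of $n$. A geometric variable with parameter $p$ takes the value $j\ge0$ with probability $(1-p)p^j$.

\subsection{Description of the model}

Write $(w;q)_\infty=\prod_{j\ge0}(1-wq^j)$. Let $\mu$ be the distribution under which the $m_k$ are independent and
\[
\mu[m_k=a]=(w_k;q)_\infty\,w_k^a/(q)_a.
\]
By Euler's identity $\sum_az^a/(q)_a=1/(z;q)_\infty$, the variable $m_k$ is a sum of independent geometric variables with parameters $w_kq^j$, $j\ge0$. Its mean is $-\beta^{-1}\log(1-w_k)+O(w_k)$. So $m$ has finite support almost surely, and \eqref{eq:aw} gives $\EE y_k=\xi_k+O(1)$.

We define a distribution $\PP_I$ on the codes starting at $I$. First choose $m$ according to $\mu$, then choose the $r_i$ with probability proportional to $q^{\sum r_i}$. Given $m$, the stretches are independent. By \eqref{eq:tel} and \eqref{eq:aw}, a code has probability
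\begin{equation}\label{eq:boltz}
(q)_I\prod_{k\ge1}(w_k;q)_\infty\cdot q^{\sum_k\xi_ky_k+\sum_ir_i}.
\end{equation}
This is a Boltzmann distribution with linear energy. Completing the square in \eqref{eq:W} gives
\begin{equation}\label{eq:square}
W(m)=\Xi\,\mu(m)\exp\Big(-\frac\beta2\sum_{k\ge1}\big((y_k-\xi_k)^2+y_k\big)\Big),\qquad
\Xi=\prod_{k\ge1}\frac{e^{\beta\xi_k^2/2}}{(w_k;q)_\infty}.
\end{equation}

We use the Chernoff bound in the following form. If $\log\EE e^{\theta X}$ has second derivative $O(1/\beta)$ on a fixed neighbourhood of $\theta=0$, then for each $\eps>0$
\begin{equation}\label{eq:chernoff}
\PP[\,|X-\EE X|\ge\eps/\beta\,]\le e^{-c/\beta}.
\end{equation}
For a geometric variable this derivative is $pe^\theta/(1-pe^\theta)^2$. So \eqref{eq:chernoff} applies to any sum of independent geometric variables whose parameters stay away from $1$ and add up to $O(1/\beta)$. The $y_k$ are such sums.

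\begin{lemma}\label{l:Xi}
$\Xi\le3e^{\pi^2/(4\beta)}$.
\end{lemma}

\begin{proof}
Comparison with an integral gives
\[
\Li_2(w)/\beta\le-\log(w;q)_\infty\le\Li_2(w)/\beta-\log(1-w),
\]
where $\Li_2(w)=\sum_{j\ge1}w^j/j^2$. Put $\sigma_K=\sum_{k\le K}(a_k^2/2+\Li_2(w_k))$. Since $-\sum_k\log(1-w_k)=\log3$, it suffices to prove $\sigma_\infty\le\pi^2/4$.

Fix $K$ and restrict \eqref{eq:W} to $m_k=0$ for $k>K$. Completing the square for $k\le K$ only, we get
\[
Z\ge e^{\sigma_K/\beta}\,\EE\exp\Big(-\frac\beta2\sum_{k\le K}\big((y_k-\xi_k)^2+y_k\big)\Big),
\]
where $m_1,\dots,m_K$ are distributed as under $\mu$ and $y_k=m_k+\dots+m_K$. As $\beta\to0$, $\beta y_k$ tends to $a_k-a_{K+1}$ in probability. So \eqref{eq:logZ} yields $\pi^2/4\ge\sigma_K-Ka_{K+1}^2/2$. Let $K\to\infty$.
\end{proof}

\subsection{Comparison with the uniform distribution}

For $h\in\cO(n)$, let $I(h)$ be the least integer $I\ge4N$ with $h_I\le I^2/4$. The \emph{head} of $h$ is $(h_0,\dots,h_{I-1})$, and the \emph{code} of $h$ is its code starting at $I$. Together they determine $h$. We have $h_I\ge k_II/2$, and $h_i>i^2/4$ for $4N\le i<I$. Hence
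\begin{equation}\label{eq:I}
k_I\le I/2,\qquad \sum_{i<I}h_i\ge I^3/20-6N^3,\qquad I\le3n^{1/3}.
\end{equation}

\begin{proposition}\label{p:dom}
For each $I\in[4N,3n^{1/3}]$ let $\cE_I$ be a set of codes starting at $I$. The number of $h\in\cO(n)$ whose code lies in $\cE_{I(h)}$ is at most
\[
e^{\pi\sqrt n+CN}\max_I\PP_I[\cE_I].
\]
\end{proposition}

\begin{proof}
Fix $I$, and note that $\beta I\le1$. We bound the weights of heads and of codes separately.

Let $I_0=\lceil N^{0.9}\rceil$. For $i\ge I_0$ we have $h_i\le n\le\binom{i+5}5$. By Lemma~\ref{l:mac}(3), the integers
\[
e_i=\Big\lfloor\Big(1+\frac5{i+1}\Big)h_i\Big\rfloor-h_{i+1},\qquad I_0\le i\le I-2,
\]
are nonnegative. Together with $h_1,\dots,h_{I_0}$ they determine the head. Summation by parts gives $\sum_i(i-I_0+1)e_i\le6\sum_{i<I}h_i$. Summing over the possible heads, we obtain
\[
\sum q^{\frac12\sum_{i<I}h_i}\le(n+1)^{I_0}\prod_{j=1}^I\frac1{1-e^{-\beta j/12}}\le e^{o(N)}\Big(\frac C{\beta I}\Big)^I.
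\]
We bound the other half of the exponent by \eqref{eq:I}, and get
\begin{equation}\label{eq:head}
\sum q^{\sum_{i<I}h_i}\le e^{CN-\beta I^3/40}\Big(\frac C{\beta I}\Big)^I.
\end{equation}

For the code, put $K=\lfloor4/(\beta I)\rfloor\le I/4$. The $k$th term of the first sum in \eqref{eq:energy} is at least $y_k^2/2+(I-k)y_k$. If $k\le K$, this is at least $\xi_ky_k-(\xi_k-I+k)^2/2$. If $k>K$, it is at least $\xi_ky_k$: either $y_k=0$, or $k\le I/2$ and $\xi_k\le2/(\beta k)\le I/2\le I-k$. Moreover,
\[
\frac\beta2\sum_{k\le K}(\xi_k-I+k)^2\le\frac\beta2\sum_{k\ge1}\xi_k^2+I\log w_K+2K+\frac{\beta KI^2}2.
\]
Here $w_K\le(\beta I)^2$, and the last two terms add up to at most $3I$. Finally,
\begin{equation}\label{eq:qI}
1/(q)_I\le(2/\beta)^I/I!\le(2e/(\beta I))^I.
\end{equation}
Comparing with \eqref{eq:boltz}, we find
\begin{equation}\label{eq:tail}
q^{\sum_{i\ge I}h_i}\le\Xi\,(C\beta I)^I\,\PP_I[\text{code of }h].
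\end{equation}

Multiply \eqref{eq:head} by the sum of \eqref{eq:tail} over the relevant codes. The powers of $\beta I$ cancel. Each $h\in\cO(n)$ has weight $q^n$, so the number of sequences with $I(h)=I$ and code in $\cE_I$ is at most
\[
e^{\beta n}\,\Xi\,\exp\big(CN+CI-\beta I^3/40\big)\PP_I[\cE_I].
\]
Since $CI-\beta I^3/40\le C'N$, the result follows from Lemma~\ref{l:Xi} on summing over $I$.
\end{proof}

Call a property of codes \emph{rare} if its $\PP_I$-probability is at most $e^{-c/\beta}$, uniformly for $I\le3n^{1/3}$. By Proposition~\ref{p:dom}, at most $e^{(\pi-c')\sqrt n}$ members of $\cO(n)$ have a code with a given rare property. For instance, \eqref{eq:chernoff} and $\beta I\to0$ show that
\begin{equation}\label{eq:xk}
|\beta x_k-a_k|>\delta\quad\text{is rare for all fixed }k\ge1\text{ and }\delta>0.
\end{equation}

\subsection{Limit shapes}

Theorem~\ref{th:shape} follows from Theorem~\ref{th:size} and the next statement.

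\begin{proposition}\label{p:shape}
For every $\eps>0$ there is $c>0$ such that at most $e^{(\pi-c)\sqrt n}$ sequences $h\in\cO(n)$ satisfy $\sup_{i\ge\eps\sqrt n}|\beta h_i-F(\beta i)|>\eps$.
\end{proposition}

\begin{proof}
Given a code, put $g_i=k_i(i+1)+r_i$. Fix $k\ge0$, $t\in(a_{k+1},a_k)$ and $\eta>0$, and let $i=\lfloor t/\beta\rfloor$. We first show that $|\beta g_i-F(t)|>\eta$ is rare.

By \eqref{eq:xk} we may condition on an $m$ for which $\beta x_{k+1}$, and $\beta x_k$ if $k\ge1$, are within $\delta$ of $a_{k+1}$ and $a_k$. For small $\delta$, the index $i$ lies in the $k$th stretch. Put $b=x_{k+1}$. Describe the stretch by nonnegative integers $e_s$, $0\le s\le m_k$, through
\[
\sum_se_s=b,\qquad r_{b+s-1}=\sum_{u\ge s}e_u\quad(1\le s\le m_k).
\]
The sum of the $r_j$ over the stretch is $\sum_sse_s$. So the $e_s$ are distributed as independent geometric variables with parameters $\tau q^s$, conditioned on $D=\sum_se_s$ being $b$. This holds for any $\tau\in(0,1)$, and we take $\tau=(k+2)/(k+3)$.

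Before conditioning on $D$,
\[
\beta\EE\sum_{u\ge s}e_u=\log\frac{1-\tau q^{m_k}}{1-\tau q^s}+O(\beta),\qquad\tau q^{m_k}=\frac k{k+1}+O(\delta).
\]
For $s=0$ this mean is $\beta b+O(\delta)$. For $s=i-b+1$ it is $F(t)-kt+O(\delta)$, by \eqref{eq:arc}.

The conditioning is cheap. By Chebyshev's inequality, some $b'$ with $|b'-b|=O(\delta/\beta)$ has $\PP[D=b']\ge\beta$. By the $q$-binomial theorem,
\[
\frac{\PP[D=a]}{\PP[D=a-1]}=\tau\,\frac{1-q^{m_k+a}}{1-q^a},
\]
which lies between two positive constants when $\beta a\ge a_{k+1}/2$. Hence $\PP[D=b]\ge e^{-C\delta/\beta}$. On the other hand, \eqref{eq:chernoff} bounds the unconditioned probability of $|\beta r_i-F(t)+kt|>\eta/2$ by $e^{-c/\beta}$, where $c$ does not depend on $\delta$ once $\delta$ is small. Choosing $\delta<c/(2C)$ proves the claim.

It remains to make the estimate uniform. The sequence $g_i/(i+1)$ is nonincreasing and $F(t)/t$ is continuous. So finitely many values of $t$ control $\beta g_i-F(\beta i)$ on any range $\pi\eps/2\le\beta i\le T$. Outside a rare event, $k_i$ is bounded on this range by \eqref{eq:xk}, and then $h_i=g_i+O(1)$. Take $T>a_1+1$ with $F(T)$ small. Outside a rare event, $h_i=r_i$ is nonincreasing for $\beta i\ge T-\frac12$, which controls the remaining indices. Now apply Proposition~\ref{p:dom}.
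\end{proof}

\subsection{The number of $O$-sequences}

Proposition~\ref{p:dom}, applied to the set of all codes, gives the upper bound in Theorem~\ref{th:size}. We prove here that $\log L_4(n)\ge\pi\sqrt n+cN$.

Give $g\in\cA$ the probability $q^{|g|}/Z$. By \eqref{eq:Z}, $|g|$ has the law of $\sum_{j\ge1}jB_j+\sum_{j\ge2}jG_j$, with independent Bernoulli variables $B_j$ of mean $q^j/(1+q^j)$ and geometric variables $G_j$ of parameter $q^j$. Its mean is $n+O(N^2)$ and its variance is asymptotic to $\pi^2N^6/2$. The third absolute central moments of the summands add up to $O(N^8)$. So Lyapunov's central limit theorem holds for $|g|$.

The cone is generated by the vectors $v_j=(1,2,\dots,j,0,\dots)$. Indeed,
\[
g=\sum_{j\ge1}\alpha_jv_j,\qquad\alpha_j=\frac{g_{j-1}}j-\frac{g_j}{j+1},\qquad\frac{g_i}{i+1}=\sum_{j>i}\alpha_j.
\]
Put $\omega_j=\lfloor\alpha_j\rfloor$. The map $g\mapsto(\omega,\,g-\sum\omega_jv_j)$ is a bijection from $\cA$ onto a product set. Hence the $\omega_j$ are independent geometric variables with parameters $q^{j(j+1)/2}$.

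Let $M=\lfloor N/10\rfloor$, $u=v_{M+1}+\dots+v_{2M}$ and $\Delta=|u|$. Then $\Delta/N^3$ has a positive limit. Call $g$ \emph{good} if
\[
n+\frac\Delta2\le|g|\le n+\Delta,\qquad\sum_{2M<j\le3M}\omega_j\ge6M,\qquad\sum_{j>N^{0.9}}\omega_j\le N^{1.5}.
\]
The probability of the first condition has a positive limit. In the second, the summands have means above $19$ and bounded variances. In the third, the sum has mean $O(N^{1.1})$. So these two hold with probability tending to $1$. By \eqref{eq:logZ}, the number of good $g$ is at least
\begin{equation}\label{eq:good}
cZe^{\beta(n+\Delta/2)}\ge e^{\pi\sqrt n+c'N}.
\end{equation}

Let $g$ be good and $g'=g-u$. We claim that $(1,g'_1,g'_2,\dots)$ is an $O$-sequence. For $i\ge2M$ we have $g'_i=g_i\ge0$, and for $i<2M$ we have
\[
g'_i/(i+1)\ge5M\ge2(i+2).
\]
If $i+1\notin(M,2M]$, then $\alpha_{i+1}(g')\ge0$ and Lemma~\ref{l:mac}(1) applies. Otherwise $\alpha_{i+1}(g')\ge-1$, so
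\[
g'_{i+1}\le g'_i+\frac{g'_i}{i+1}+(i+2)\le g'_i+\frac{2g'_i}{i+1}-(i+2),
\]
and Lemma~\ref{l:mac}(2) applies. This proves the claim. The length is at most $|g|-\Delta\le n$.

Truncate this sequence to four variables. With $l=\lfloor N^{1.5}\rfloor$ we have $g_l/(l+1)\le2|g|/l^2=O(N)$. So, for $i\ge N^{0.9}$,
\[
\frac{g'_i}{i+1}\le\sum_{i<j\le l}(\omega_j+1)+\frac{g_l}{l+1}\le3N^{1.5}\le\frac1{i+1}\binom{i+3}3.
\]
The truncation thus leaves these entries unchanged, and each resulting sequence comes from at most $(2n)^{N^{0.9}+1}=e^{o(N)}$ good $g$. By monotonicity there are at most $nL_4(n)$ resulting sequences. Together with \eqref{eq:good}, this proves Theorem~\ref{th:size} for $d\ge4$.

\section{Small entries of a random $O$-sequence}\label{sec:small}

\subsection{Cores}

Let $J=\lfloor1/\beta\rfloor$. Call an $O$-sequence \emph{long} if $h_J>J$. Its \emph{core} is then its initial segment up to the last entry exceeding $J$. Since $a\up i=a$ for $a\le i$, the later entries form a partition with parts at most $J$. Conversely, every such partition can be appended to every core.

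Let $S(h)$ be the size of this partition, and let $p_J(s)$ count the partitions of $s$ with parts at most $J$. Put $S=\sum_{j\le J}jG_j$, where the $G_j$ are independent geometric variables with parameters $q^j$, and put $\bar S=\EE S$.

\begin{proof}[Proof of Theorem~\ref{th:ratio}]
Since $a_1=\log3>1$, the event $x_1\le J$ is rare by \eqref{eq:xk}. If $x_1>J$, then $h_i\ge i+1$ for $J\le i<x_1$. So $h$ is long, and $S(h)$ is the sum of the entries at most $J$ in the stretch with $k=0$. Under $\PP_I$, given $x_1>J$, this sum is distributed as $S$.

Because $e^{-x}/(1-e^{-x})^2\le x^{-2}$, the second derivative of $\log\EE e^{\theta\beta S}$ is at most $4J$ for $|\theta|\le1/2$. So \eqref{eq:chernoff} applies to $\beta S$. By Proposition~\ref{p:dom} and Theorem~\ref{th:size}, for each $\eps>0$ all but a proportion $e^{-c\sqrt n}$ of the $h\in\cO_d(n)$ are long and satisfy $|S(h)-\bar S|\le\eps J^2$.

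Take $h$ uniform in $\cO_d(n)$. Given its core, the appended partition is uniform among those of size $s=S(h)$. It contains a $1$ with probability $p_J(s-1)/p_J(s)$. By Lemma~\ref{l:local}(1), applied with $\eps$ arbitrarily small, $h$ ends in $1$ with probability $1-(1+o(1))\beta$. This probability is $L_d(n-1)/L_d(n)$.
\end{proof}

\subsection{The number of variables}

Theorem~\ref{th:shape} cannot be extended down to $i=1$, since $h_1/\sqrt n$ stays random.

\begin{corollary}
For $h$ uniform in $\cO(n)$ and $t>0$, the probability that $h_1\ge t\sqrt n$ tends to $e^{-\pi t/2}$.
\end{corollary}

\begin{proof}
Let $\nu$ be the least $a\ge0$ with $\binom{a+1}2\ge h_2$. Adding $j$ to $h_1$ maps $\cO(n-j)$ bijectively onto $\{h\in\cO(n)\mid h_1\ge\nu+j\}$. By Theorem~\ref{th:ratio}, $L(n-j)/L(n)\to e^{-\pi t/2}$ when $j\sim t\sqrt n$.

It remains to see that $\nu=o(\sqrt n)$ in probability. If $h_2>\eps n$, we may lower $h_2$ to $\binom{b+1}2$ with $b=\lceil2n^{1/3}\rceil$, because $h_3\le n\le\binom{b+2}3$. So there are at most $nL(\lceil n-\eps n/2\rceil)=o(L(n))$ such sequences.
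\end{proof}

\section{$O$-sequences in three variables}\label{sec:three}

Put $\phi=\pi\sqrt2\,N\sqrt{\log N}$. When $\beta=\pi/(2\sqrt n)$, this is asymptotic to $\sqrt\pi\,n^{1/4}\sqrt{\log n}$. Let $Y(\beta)$ be the sum of $q^{|h|}$ over all $O$-sequences with $h_1\le3$, and let $Y^*(\beta)$ be the sum over the long ones. In the next proposition $\beta$ is a free parameter. Lemma~\ref{l:Xi} and \eqref{eq:square} hold for every $\beta>0$.

\begin{proposition}\label{p:Y}
As $\beta\to0$, both $\log Y$ and $\log Y^*$ equal $\pi^2/(4\beta)-(1+o(1))\phi$.
\end{proposition}

\begin{proof}
This time let $I\ge1$ be the first index with $h_I<\binom{I+2}2$. The earlier entries are forced and add up to $\binom{I+2}3$. The code starting at $I$ has $m_k=0$ for $k>I$, and on its $k$th stretch the $r_i$ are at most $x_{k+1}-k$. Using \eqref{eq:energy} and telescoping as in \eqref{eq:tel}, we get
\[
Y=\sum_{I\ge1}q^{\binom{I+2}3}\sum_{m_1,\dots,m_I}W(m)V_I(m),\qquad
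V_I(m)=\prod_{k=1}^I\frac{q^{(I+1-k)y_k}}{1-q^{y_k+I+1-k}}.
\]
Note that $\sum_{m_1,\dots,m_I}W(m)=Z_I$ and $V_I\le1/(q)_I\le N^{3I}$.

Call $m$ \emph{regular} if $\beta\sum_{k\ge1}(y_k-\xi_k)^2\le N\log^2N$. By \eqref{eq:square} and Lemma~\ref{l:Xi}, the irregular $m$ have total $W$-weight at most $3\exp(\pi^2/(4\beta)-\frac12N\log^2N)$. For regular $m$ and every $K\ge1$, the Cauchy--Schwarz inequality gives
\begin{equation}\label{eq:CS}
\Big|\sum_{k\le K}\beta y_k+\log w_K\Big|\le\sqrt{K/N}\,\log N.
\end{equation}

We begin with the upper bound. If $I>5N\sqrt{\log N}$, then $q^{I^3/6}N^{3I}\le N^{-I}$, so these terms are negligible. For the other $I$, the irregular $m$ are negligible, since $\log V_I=O(N\log^{3/2}N)$ from above.

If $m$ is regular, then $N\log^2N\ge\beta\sum_{k>I}\xi_k^2\ge N^2/(I+1)$. So $I+1\ge N/\log^2N$. Apply \eqref{eq:CS} with $K=\lfloor N/\log^3N\rfloor=o(I)$. It shows that the product of the numerators in $V_I$ is at most $N^{-(2-o(1))I}$. With \eqref{eq:qI} we get $V_I\le N^{-(1-o(1))I}$. By \eqref{eq:logZ}, the logarithm of the contribution of $I$ is therefore at most
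\[
\frac{\pi^2}{4\beta}-(1-o(1))\Big(\frac{\pi^2N^2}{2I}+I\log N\Big).
\]
The bracket is at least $\phi$, by the inequality of arithmetic and geometric means.

For the lower bound take $I=\lfloor\pi N/\sqrt{2\log N}\rfloor$. Then the bracket is $(1+o(1))\phi$ and $\beta I^3=o(N)$. By \eqref{eq:logZ}, the regular $m$ carry at least half of $Z_I$. For them $\beta y_1\to\log3$, so the sequences are long. Also $\sum_{k\le I}\beta y_k=(2+o(1))\log N$, by \eqref{eq:CS}. Using $1-q^x\le\beta x$ and the inequality of the means again,
\[
V_I\ge N^{-(2+o(1))I}\Big(\frac I{\sum_{k\le I}\beta y_k+\beta I^2}\Big)^I=N^{-(1+o(1))I}.
\]
Hence $\log Y^*\ge\pi^2/(4\beta)-(1+o(1))\phi$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:size} for $d=3$]
Return to $\beta=\pi/(2\sqrt n)$. The upper bound is $L_3(n)\le e^{\beta n}Y(\beta)$.

For the lower bound, give each long sequence with $h_1\le3$ the probability $q^{|h|}/Y^*$. The core and the appended partition are independent, and $S(h)$ is distributed as $S$. Fix $\eps>0$, and put $\delta=\eps N^3\sqrt\phi$ and $\theta=\pm\eps\sqrt\phi/(10N)$. Proposition~\ref{p:Y} gives
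\[
\log\EE e^{\theta\beta(|h|-n)}\le\log\frac{Y((1-\theta)\beta)}{Y^*(\beta)}-\theta\beta n\le3N^2\theta^2+o(\phi).
\]
Since $|\theta|\beta\delta=\eps^2\phi/10$, Markov's inequality shows that $\big||h|-n\big|\le\delta$ with probability tending to $1$. The variance of $S$ is $O(N^6)$, so $|S(h)-\bar S|\le\delta$ with probability tending to $1$ as well.

Thus, with probability at least $1/2$, the length of the core is $n-s$ for some $s$ with $|s-\bar S|\le2\delta=o(J^2)$. By independence and Lemma~\ref{l:local}(2),
\[
\PP[\,|h|=n\,]\ge\exp\big(-C\eps^2\phi-O(\log N)\big).
\]
Finally, $L_3(n)\ge e^{\beta n}Y^*\PP[\,|h|=n\,]$, and $\eps$ is arbitrary.
\end{proof}

\appendix
\section{Partitions with bounded parts}

The following estimates are of a classical kind, see Szekeres \cite{Sze} and Romik \cite{Rom}. We include a proof, in the notation of Section~\ref{sec:small}.

\begin{lemma}\label{l:local}
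Let $\beta\to0$, and let $s=\bar S+o(J^2)$ be an integer. Then
\begin{enumerate}
\item $p_J(s-1)/p_J(s)=1-(1+o(1))\beta$;
\item $\PP[S=s]\ge cJ^{-3/2}\exp\big(-C\beta^3(s-\bar S)^2\big)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Put $\psi(b)=-\sum_{j\le J}\log(1-e^{-bj})$. Let $S_b$ be defined like $S$, with parameters $e^{-bj}$, so that
\begin{equation}\label{eq:Sb}
\PP[S_b=a]=p_J(a)e^{-ba-\psi(b)}.
\end{equation}
Its mean is $-\psi'(b)$. Its variance $\psi''(b)$ has order $J^3$ for $1/2\le bJ\le2$. So we can choose $b$ with $\EE S_b=s$, and then $|b-\beta|=O(|s-\bar S|/J^3)=o(\beta)$.

Let $\chi$ be the characteristic function of $S_b-s$. With $p_j=e^{-bj}\ge e^{-2}$,
\[
|\chi(\theta)|^2=\prod_{j\le J}\Big(1+\frac{4p_j\sin^2(j\theta/2)}{(1-p_j)^2}\Big)^{-1}\le\exp\Big(-c\sum_{j\le J}\sin^2\frac{j\theta}2\Big).
\]
If $|\theta|\le2\pi/J$, the terms with $j\le J/2$ show that the last sum is at least $cJ^3\theta^2$. If $2\pi/J\le|\theta|\le\pi$, then $|\sum_{j\le J}\cos j\theta|\le\pi/|\theta|\le J/2$, so the sum is at least $J/4$. Hence $|\chi(\theta)|\le\exp(-c\min(J^3\theta^2,J))$ on $[-\pi,\pi]$.

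The third absolute central moments of the summands of $S_b$ add up to $O(J^4)$, so the central limit theorem holds. Fourier inversion and dominated convergence now give $\PP[S_b=s]\sim(2\pi\psi''(b))^{-1/2}$, which has order $J^{-3/2}$. Moreover,
\[
\big|\PP[S_b=s-1]-\PP[S_b=s]\big|\le\int_{-\pi}^\pi|\theta\chi(\theta)|\,d\theta=O(J^{-3}).
\]
By \eqref{eq:Sb}, $p_J(s-1)/p_J(s)=e^{-b}(1+O(J^{-3/2}))$, which proves (1). For (2), the same formula gives
\[
\PP[S=s]=\PP[S_b=s]\exp\big(-\psi(\beta)+\psi(b)+(\beta-b)\psi'(b)\big),
\]
and the exponent is $O(J^3(b-\beta)^2)$ by Taylor's theorem.
\end{proof}

\end{document}
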